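\documentclass[twocolumn,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Charged strangeonium-like structures in $Y(2175)\to\phi(1020)\pi^+\pi^-$:\\
exact singular amplitude and dependence on the $\phi$ decay mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Initial Single Pion Emission (ISPE) mechanism was predicted to give two structures in the $\phi\pi^\pm$ spectrum of $Y(2175)\to\phi\pi^+\pi^-$. We obtain the whole singular part of the ISPE loops in closed form, with spin and the $K^*$ width included and with no nonrelativistic approximation. Each loop is an elementary function with a single logarithm, plus a function holomorphic in a half-plane that contains the thresholds. We then show that the sideband-subtracted $\phi\to K^+K^-$ yield is not the square of this amplitude. It contains an interference term that has the shape of the $\phi$ peak and involves a second amplitude, which is free of form factors and is normalized by the $K^*\bar K\pi$ rate. This amplitude fills the band $1.39<m_{\phi\pi}<1.58$ GeV and has a branch point at $(1577-36i)$ MeV which the loops do not have. The band is absent when the $\phi$ is detected in $3\pi$ or $\eta\gamma$, which can be tested at BESIII and Belle II.
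\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The vector structure $Y(2175)$, now also called $\phi(2170)$, was found by BaBar in $e^+e^-\to\phi f_0(980)$ \cite{babar}. Its dipion transition resembles those of $Y(4260)$ and $\Upsilon(10860)$, in which charged quarkonium-like structures have been observed. Chen, Liu and Matsuki applied the Initial Single Pion Emission (ISPE) mechanism to $Y(2175)\to\phi\pi^+\pi^-$ \cite{clm}. They predicted a sharp peak $Z_{s1}^+$ at the $K\bar K^*$ threshold and a broad structure $Z_{s2}^+$ at the $K^*\bar K^*$ threshold. Their lineshapes were computed numerically, with a stable $K^*$, a chosen form factor and an arbitrary normalization.

BESIII searched for such a state at 2.125 GeV and found no signal \cite{bes}. In that analysis the $\phi$ was detected in $K^+K^-$, the signal was a Breit--Wigner function, and the events under the $\phi$ peak were described by a non-interfering term taken from the sidebands.

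Much has been learned about the $K^*\bar KK$ loop that underlies $Z_{s1}^+$. It has a logarithmic triangle singularity near 1.39 GeV, which Achasov and Kozhevnikov had already considered for $\pi^-p\to\phi\pi^0n$ \cite{ak}, and which is strongly damped by the $K^*$ width \cite{aks}. Jing, Sakai, Guo and Zou evaluated the loop with this width for $J/\psi\to\eta\pi^0\phi$ and $\pi^0\pi^0\phi$, and found that the isospin-conserving lineshape depends strongly on the regularization scale \cite{jing}. The alignment of the $\phi$ was studied in Ref.~\cite{spin}. For the isospin-violating decay $J/\psi\to\eta\pi^0\phi$, the $K^+K^-$ continuum from $K^*$ decay was included numerically in Refs.~\cite{jing,li}. Li, Liang, Xiao and Oset found that it dominates and proposed using other $\phi$ decays to avoid it \cite{li}. In general the continuum and the loop are related by the Schmid theorem \cite{schmid}, which is modified by inelasticity and widths \cite{anis,deb}.

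The analytic tools for such loops are of three kinds. The exact scalar integral is a sum of dilogarithms \cite{thv}. The nonrelativistic integral is elementary \cite{nr,braaten,rev}, but it is an approximation, and the pion in our process is relativistic. Wang, Liu and Zhao recently gave relativistic expansions about the threshold and about the triangle singularity, which hold separately near each point \cite{wlz}. In the $\phi\pi$ spectrum these points are less than 2 MeV apart, while the physical region is about 25 MeV away from both.

In this work we go beyond these results in two ways. First, we derive an elementary formula which is relativistically exact for the singular part of every ISPE loop and holds uniformly over the spectrum. Second, we determine in closed form what remains of the $K^+K^-$ continuum after the sideband subtraction. It produces a new structure between the two predicted in Ref.~\cite{clm}.

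Section~\ref{sec2} gives the amplitude and the observed yield, and Sec.~\ref{sec3} evaluates them. Section~\ref{sec4} discusses the consequences and the limits of the result. The loop formulas are proved in the Appendix.

\section{The ISPE amplitude and the observed $\phi$ signal}\label{sec2}

In the ISPE mechanism $Y(2175)$ decays at a point into $\pi^-$ and two strange mesons, 1 and 2. Meson 1 emits the $\pi^+$ and becomes meson 3, which fuses with meson 2 into the $\phi$. The loops of Ref.~\cite{clm} have $(1,2,3)=(K^*,K,K)$, $(K^*,K,K^*)$, $(K,K^*,K^*)$, $(K^*,K^*,K)$ and $(K^*,K^*,K^*)$. The diagrams with $\pi^+\leftrightarrow\pi^-$ are to be added to every amplitude below.

Let $P$ and $r$ be the momenta of $\phi\pi^+$ and $\phi$, with $s=P^2$, $\sigma=r^2$ and $(P-r)^2=m_\pi^2$. All loops are built from
\begin{equation}
T[N]=\int\frac{d^4l}{i\pi^2}\,\frac{N(l)}{d_1d_2d_3},
\end{equation}
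where $N$ is a polynomial and
\begin{gather*}
d_1=m_1^2-(P-l)^2,\qquad d_2=m_2^2-l^2,\\
d_3=m_3^2-(r-l)^2 .
\end{gather*}
Divergences are subtracted in dimensional regularization. A $K^*$ line has the complex squared mass $M^2=M_0^2-iM_0\Gamma$, and a stable line has $\im m_i^2\to0^-$. With $\bar m_i^2=\re m_i^2>0$, we assume
\begin{equation}
\begin{aligned}
&s>(\sqrt\sigma+m_\pi)^2, && s>\bar m_1^2+\bar m_2^2,\\
&\sigma>(\bar m_2-\bar m_3)^2, && m_\pi^2<\bar m_1^2+\bar m_3^2 .
\end{aligned}\label{cond}
\end{equation}
These conditions hold in the whole physical region for the $K\bar K^*$ loops, and above $\sqrt s=1.27$ GeV for the $K^*\bar K^*$ loops.

In the $\phi\pi^+$ rest frame, let the $\phi$ have energy $E_\phi$ and momentum $q$ along the $z$ axis. The on-shell energies and momenta of meson 2 in this frame and in the $\phi$ frame are
\begin{equation}
\begin{aligned}
E&=\frac{s+m_2^2-m_1^2}{2\sqrt s}, & k&=\sqrt{E^2-m_2^2},\\
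E'&=\frac{\sigma+m_2^2-m_3^2}{2\sqrt\sigma}, & p&=\sqrt{E'^2-m_2^2},
\end{aligned}
\end{equation}
with $\im k,\im p>0$. We also define
\begin{gather}
\tau=\frac{q}{E_\phi+\sqrt\sigma},\qquad b=\tau\,(E+E'),\nonumber\\
X=\frac{k^2-p^2+b^2}{2b},\qquad X'=X-b. \label{bX}
\end{gather}
Let $x$ and $x'$ denote $l_z$ in the two frames, and let $\bar N$ be the azimuthal average of $N$. At $d_1=d_2=d_3=0$ one has $x=X$ and $x'=X'$. We call $n$ the value of $\bar N$ there.

Our first result is the exact identity
\begin{gather}
T[N]=\frac{i\pi}{\sqrt s\,q}\,F+H,\label{main}\\
F=nL-k\left\langle\frac{\bar N-n}{x-X}\right\rangle_{12}
+p\left\langle\frac{\bar N-n}{x'-X'}\right\rangle_{23},\label{F}\\
L=\ln\frac{k+p+b}{k+p-b},\label{L}
\end{gather}
with the principal logarithm. The first average is taken at $d_1=d_2=0$, uniformly over $x\in[-k,k]$, and the second at $d_2=d_3=0$, uniformly over $x'\in[-p,p]$. Both are averages of polynomials. The remainder $H$ is holomorphic in the whole half-plane where $\re s$ satisfies Eq.~(\ref{cond}). It therefore contains no threshold and no triangle singularity. For $N=1$, Eq.~(\ref{L}) has the form known from the nonrelativistic theory \cite{nr,braaten}. With the $b$ of Eq.~(\ref{bX}), that form receives no singular correction at any order in the velocities.

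The form factor of Ref.~\cite{clm} is included through
\begin{equation}
\frac1{d_3}\left(\frac{\Lambda^2-m_3^2}{d_\Lambda}\right)^2
=\frac1{d_3}-\frac1{d_\Lambda}-\frac{\Lambda^2-m_3^2}{d_\Lambda^2},\label{ff}
\end{equation}
where $d_\Lambda=\Lambda^2-(r-l)^2$ and $\Lambda=\bar m_3+\beta\times220$ MeV. The last two terms are given by Eq.~(\ref{main}) with $m_3\to\Lambda$ and by its $\Lambda^2$ derivative. We take $0.15<\beta<2.8$, so that Eq.~(\ref{cond}) holds and the form factor opens no spurious decay channel of the $\phi$.

Only in the $(K^*,K,K)$ loops can mesons 2 and 3 form a $\phi$ on shell. There are two of them. In loop $j={\rm c}$ a $\bar K^{*0}K^+$ pair leads to $K^+K^-\to\phi$, and in loop $j={\rm n}$ a $K^{*+}\bar K^0$ pair leads to $K^0\bar K^0\to\phi$. They are equal in the isospin limit. We write the vertices as $J\cdot\epsilon^*_{K^*}$, $g_1\epsilon_{K^*}\cdot(p_K-p_\pi)$ and $2g_2\,\epsilon_\phi^*\cdot l$. In Ref.~\cite{clm}, $J^\mu$ is a constant times $\epsilon_Y^\mu$, but here it may be any function of the external momenta. With $m$ the kaon mass, the product of the vertices and the $K^*$ spin sum is
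\begin{equation}
4g_1g_2\left[J\cdot\big(p_\pi-\kappa(P-l)\big)-d_3\frac{J\cdot(P-l)}{2M^2}\right]\epsilon_\phi^*\cdot l,\label{num}
\end{equation}
where $\kappa=(M^2-m^2+m_\pi^2)/(2M^2)$. The second term cancels the kaon propagator. The first has the singular part
\begin{equation}
\mathcal A^j_\lambda=\frac{ig_1g_2}{4\pi\sqrt s\,q}\,F_\lambda .\label{Aj}
\end{equation}
For a longitudinal and a transverse $\phi$, Eq.~(\ref{F}) gives
\begin{align}
F_L&=-\omega\,(X'L+p-\gamma k)+\kappa J_z\,\frac{kqE}{\sqrt\sigma},\label{FL}\\
F_T&=\tfrac12\kappa J_T\left[(p^2-X'^2)L+kX-pX'\right].\label{FT}
\end{align}
Here $\gamma=E_\phi/\sqrt\sigma$, $J_T=\vec\epsilon_\phi^{\,*}\cdot\vec J$, and
\begin{equation}
\omega=J^0\left[E_\pi-\kappa(\sqrt s-E)\right]+J_z(q-\kappa X),
\end{equation}
with $E_\pi$ and $J^\mu$ taken in the $\phi\pi^+$ frame. The full amplitude is
\begin{equation}
A_\lambda=\mathcal A^{\rm c}_\lambda+\mathcal A^{\rm n}_\lambda+R_\lambda .\label{A}
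\end{equation}

All dependence on $\beta$ and on the other couplings is in $R_\lambda$. It consists of holomorphic terms, the two-point integral from Eq.~(\ref{num}), and triangles whose channel $2+3$ is closed. In the Appendix we show that, for real $s$,
\begin{equation}
\im(k+p\pm b)\ge(1-\tau)\,\im(k+p).\label{ineq}
\end{equation}
In $Y(2175)$ decay $\tau<1/3$, and for $\beta=1$ all closed-channel triangles have $\im p>0.3$ GeV. They therefore satisfy $|k+p\pm b|>0.2$ GeV, even for $\Gamma=0$, and their logarithms do not become singular. Near the physical region $R_\lambda$ has only the square-root branch points $k=0$, at $\sqrt s\simeq(1.39-0.025i)$ GeV and $(1.79-0.05i)$ GeV. In particular, $Z_{s2}^+$ is a smeared threshold cusp with no logarithmic enhancement.

We now turn to the measured quantity. The vertices of loop $j$ also give a tree amplitude $t_j$ for $Y(2175)\to(K\bar K)_j\pi^+\pi^-$. Let $v_{j\lambda}=2g_2\,\epsilon^*_{\phi\lambda}\cdot l$, and let $D=(m_\phi^2-\sigma-im_\phi\Gamma_\phi)^{-1}$. The amplitude for the detected final state is
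\begin{equation}
\mathcal M_j=t_j+D\sum_\lambda v_{j\lambda}^*A_\lambda .
\end{equation}
On the $K\bar K$ phase space, whose volume is $p/(4\pi\sqrt\sigma)$, one has $\int d\Phi\,v_{j\lambda}v^*_{j\lambda'}=2m_\phi\Gamma_\phi B_j$ for $\lambda=\lambda'$ and zero otherwise. Here $B_j$ is the branching fraction of the $\phi$. Define
\begin{equation}
\delta^j_\lambda=i\int d\Phi\;t_j\,v_{j\lambda}.\label{ddef}
\end{equation}
The cross term in $\int d\Phi\,|\mathcal M_j|^2$ is $2\,\re[iD\sum_\lambda A_\lambda\delta^{j*}_\lambda]$. Inserting $D=|D|^2(m_\phi^2-\sigma+im_\phi\Gamma_\phi)$, we get
\begin{align}
\int d\Phi\,|\mathcal M_j|^2={}&\int d\Phi\,|t_j|^2+2m_\phi\Gamma_\phi B_j|D|^2\,I_j\nonumber\\
&-2(m_\phi^2-\sigma)|D|^2\,\im\!\sum_\lambda A_\lambda\delta^{j*}_\lambda ,\label{rate}
\end{align}
with
\begin{equation}
I_j=\sum_\lambda\Big[\,|A_\lambda|^2-\frac1{B_j}\re\big(A_\lambda\delta^{j*}_\lambda\big)\Big].\label{I}
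\end{equation}
We treat the $\phi$ as narrow, so that $t_j$, $A_\lambda$ and $p$ are constant across its peak. The corrections are governed by $\Gamma_\phi/(m_\phi-2m)$, which is 0.13 for $K^+K^-$.

The first term of Eq.~(\ref{rate}) is removed by the sideband subtraction. The last is odd about the peak and drops out of a symmetric window. The two terms of $I_j$ have the same Breit--Wigner shape and are of the same order in $g_2$, so a fit to the $K\bar K$ mass does not separate them, however narrow the $\phi$ is. The extracted $\phi\pi\pi$ intensity is therefore $I_j$. A mode which the tree diagrams do not feed, such as $3\pi$ or $\eta\gamma$, gives instead $I_{3\pi}=\sum_\lambda|A_\lambda|^2$. For $B_j=1$ and $A=\delta$, Eq.~(\ref{I}) vanishes, as the Schmid theorem requires \cite{schmid}.

The integral (\ref{ddef}) is evaluated in the Appendix:
\begin{align}
\delta^j_L&=\frac{ig_1g_2}{4\pi\sqrt s\,q}\;2p\,\omega\,\big[zQ_0(z)-1\big],\label{dL}\\
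\delta^j_T&=-\frac{ig_1g_2}{4\pi\sqrt s\,q}\;\kappa J_T\,p^2\big[(1-z^2)Q_0(z)+z\big],\label{dT}
\end{align}
where $Q_0(z)=\frac12\ln\frac{z+1}{z-1}$ and
\begin{equation}
z=\frac{X'}p=\frac{\sqrt\sigma\,(s-\sigma+2m^2+m_\pi^2-2M^2)}{4p\sqrt s\,q}.
\end{equation}
Equations (\ref{I}), (\ref{dL}) and (\ref{dT}) are our second result. Both kaons in $\delta^j$ are on shell, so it does not depend on the form factor, on the subtraction, or on the other four types of loop.

The branch points $z=\pm1$ are the configurations in which the on-shell $K^*$ and both kaons are collinear. Evaluating $s=M^2+m^2+2p_{K^*}\cdot l$ in the rest frame of meson 3 gives
\begin{align}
s_\pm={}&M^2+m^2+\frac{(M^2+m^2-m_\pi^2)(\sigma-2m^2)}{2m^2}\nonumber\\
&\pm\frac{\sqrt\sigma\,p}{m^2}\sqrt{(M^2+m^2-m_\pi^2)^2-4M^2m^2}.\label{spm}
\end{align}
They are the two ends of the $K^*$ band at fixed $K\bar K$ mass, as in the general discussion of Ref.~\cite{deb}. The point $s_-$ is the triangle singularity, $k+p=b$. At $s_+$ one has $k-p=b$, and $L$ is regular there. Hence $s_+$ is a singularity of the kaon yield $I_j$ but not of $I_{3\pi}$. At both points the coefficient of the transverse logarithm vanishes, in line with the alignment found at $s_-$ in Ref.~\cite{spin}.

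\section{Numerical result}\label{sec3}

All numbers below follow by direct substitution in the closed formulas, and nothing is fitted. In MeV, we use $(M_0,\Gamma)=(895.55,47.3)$ for $K^{*0}$ and $(891.67,51.4)$ for $K^{*+}$, $m_{K^+}=493.68$, $m_{K^0}=497.61$, $m_\pi=139.57$, $m_\phi=1019.46$ and $\Gamma_\phi=4.249$. We take $B_{\rm c}=0.492$ and $B_{\rm n}=0.340$ \cite{pdg}. With $p_*$ the $K^*$ decay momentum, the widths fix
\begin{equation}
g_1^2=\frac{4\pi M_0^2\Gamma}{p_*^3},\qquad g_2^2=\frac{6\pi m_\phi^2B_j\Gamma_\phi}{p^3}.
\end{equation}
This gives $(g_1,g_2)=(4.40,4.48)$ for loop c and $(4.69,4.58)$ for loop n. For the $K^+K^-$ mode, Eq.~(\ref{spm}) yields
\begin{equation}
\begin{aligned}
\sqrt{s_-}&=(1390-24i)\ \mathrm{MeV},\\
\sqrt{s_+}&=(1577-36i)\ \mathrm{MeV}.
\end{aligned}
\end{equation}
For $K_SK_L$ the values are $(1391-27i)$ MeV and $(1549-38i)$ MeV.

\begin{table}[t]
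\caption{Longitudinal amplitudes for a $1^+$ source, $J^0=0$ and $J_z=1$, with $\mathcal A_L=\mathcal A_L^{\rm c}+\mathcal A_L^{\rm n}$. The last two columns are the longitudinal intensities for $R=0$, without the $\pi^+\leftrightarrow\pi^-$ terms.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{crrrr}
$\sqrt s$ (GeV) & $-i\mathcal A_L$ & $-i\delta^{\rm c}_L$ & $10^2I_{3\pi}$ & $10^2I_{\rm c}$\\ \hline
1.30 & $0.036+0.003i$ & $0.015+0.005i$ & 0.1 & 0.0\\
1.35 & $0.087-0.072i$ & $0.033+0.021i$ & 1.3 & 1.0\\
1.39 & $0.217-0.102i$ & $0.029+0.099i$ & 5.7 & 6.5\\
1.45 & $0.277-0.016i$ & $-0.128+0.036i$ & 7.7 & 15.0\\
1.50 & $0.304-0.003i$ & $-0.103-0.073i$ & 9.3 & 15.6\\
1.58 & $0.361+0.002i$ & $0.043-0.078i$ & 13.0 & 9.9\\
1.65 & $0.416+0.003i$ & $0.032-0.015i$ & 17.3 & 14.6
\end{tabular}
\end{ruledtabular}
\end{table}

For a stable $K^*$, as assumed in Ref.~\cite{clm}, $L$ diverges at $s_-$ and produces a sharp peak. With the physical width, loop c has $|L|=1.4$ at 1.39 GeV. The logarithm is thus not large, and an argument that keeps only its leading term, such as the Schmid theorem, does not describe the spectrum. The complete expressions are needed. They are evaluated in Table~\ref{tab}.

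The last two columns show the size of the mode dependence for $R=0$. The values of $I_{3\pi}$ rise steeply through the $K\bar K^*$ threshold and then grow more slowly. In the $K^+K^-$ mode the intensity is nearly doubled at 1.45 GeV. It passes through a maximum inside the band and has fallen below $I_{3\pi}$ at 1.58 GeV. These two columns are an illustration, because $R$ changes them.

The column $\delta^{\rm c}_L$ is independent of $R$. Its modulus is 0.09--0.13 at the four points from 1.39 to 1.58 GeV and below 0.04 at the three others. Its phase advances by $225^\circ$ between 1.39 and 1.58 GeV. Since this exceeds $180^\circ$, an amplitude $A_L$ of any constant phase interferes maximally somewhere in the band.

The strength can be stated without knowing $J$. For $J^0=0$ and a narrow $K^*$, the rate of $Y(2175)\to\bar K^{*0}K^+\pi^-$ at given $s$ is proportional to $k(1+k^2/3M_0^2)|\vec J|^2$. If $A_L=aJ_z$, the longitudinal $\phi\pi^+\pi^-$ rate is $\frac13q|a|^2|\vec J|^2$ with the same factor. Let $\rho$ be the ratio of the second rate to the first, and let $\theta$ be the phase of $A_L$ relative to $\delta_L^{\rm c}$. In this wave Eq.~(\ref{I}) becomes
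\begin{gather}
\frac{I_{\rm c}}{I_{3\pi}}=1-\frac{C(s)}{\sqrt\rho}\cos\theta,\label{ratio}\\
C(s)=\frac{|\delta^{\rm c}_L/J_z|}{B_{\rm c}}\left[\frac{q}{3k(1+k^2/3M_0^2)}\right]^{1/2}.\nonumber
\end{gather}
We find $C=0.20$ at 1.45 GeV and $C=0.17$ at 1.50 GeV, with no free parameter. Even if $\phi\pi$ were as abundant as $K^*\bar K$ in this wave, the modulation would have an amplitude near 20\%. It is larger when $\phi\pi$ is rarer.

\section{Discussion and conclusion}\label{sec4}

We have replaced the numerical ISPE lineshapes of Ref.~\cite{clm} by an exact expression for their singular part. The logarithm behind $Z_{s1}^+$ has a coefficient fixed by the $K^*$ and $\phi$ widths and by the $K^*\bar K\pi$ amplitude, while $Z_{s2}^+$ is a square-root branch point. The dependence on the form factor, and the scale dependence found in Ref.~\cite{jing}, are confined to $R$. When the $\phi$ is detected through kaons, the same mechanism also gives an interference band, which for $K^+K^-$ extends from 1.39 to 1.58 GeV.

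The BESIII search \cite{bes} treated the non-$\phi$ events as incoherent, so its fit function did not contain the second term of Eq.~(\ref{I}). Its largest fluctuation in $\phi\pi^\pm$, $2.1\sigma$ at 1.50 GeV, lies inside the band but is too weak to be evidence for it. We suggest a fit with Eqs.~(\ref{A}) and (\ref{I}), taking $J$ from the $K^*K\pi$ events of the same $K^+K^-\pi^+\pi^-$ sample. A comparison with $\phi\to3\pi$ or $\eta\gamma$ would distinguish the band from a resonance, which appears in every mode.

The result has limits. Equation~(\ref{main}) is exact at one loop with constant complex masses. Equation~(\ref{I}) holds for a narrow $\phi$ and an arbitrary continuum $t_j$, and neglects nonresonant $K\bar K$ rescattering. Equations~(\ref{dL}) and (\ref{dT}) use the pointlike ISPE vertex. Production through $K_1\bar K$ would change the coefficients of the logarithms but not the positions $s_\pm$. We do not predict $J$ or the smooth background, and so we do not claim that the band is visible in the existing sample.

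The mass of $Y(2175)$ enters the amplitudes only through $J$. They therefore apply as well to $\phi(1680)\to\phi\pi^+\pi^-$ and $J/\psi\to\phi\pi^+\pi^-$. Equation~(\ref{main}) holds for any triangle that satisfies Eq.~(\ref{cond}), including the $K^*\bar KK$ loops used for $a_1(1420)$ and $\eta(1405)$ \cite{rev}.

\section*{Appendix}

\subsection{The scalar integral}

We take all $\im m_i^2<0$. Stable lines follow as a limit. The separation below is in the spirit of the hard and potential regions of the threshold expansion \cite{bs}, but no expansion is made.

With Feynman parameters $\alpha_1=wy$, $\alpha_2=1-w$ and $\alpha_3=w(1-y)$,
\begin{equation}
T[1]=\int_0^1\!dy\int_0^1\frac{w\,dw}{\Delta},\quad \Delta=s_yw^2-a_yw+m_2^2 .
\end{equation}
Here $s_y=P_y^2>0$ with $P_y=r+y(P-r)$, and
\[
a_y=y(s+m_2^2-m_1^2)+(1-y)(\sigma+m_2^2-m_3^2).
\]
Equivalently,
\begin{align*}
\Delta={}&\sum_i\alpha_i^2m_i^2+\alpha_1\alpha_3(m_1^2+m_3^2-m_\pi^2)\\
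&+\alpha_1\alpha_2(m_1^2+m_2^2-s)+\alpha_2\alpha_3(m_2^2+m_3^2-\sigma).
\end{align*}
For real $w\notin(0,1)$ we have $\alpha_1\alpha_3\ge0$, $\alpha_1\alpha_2\le0$ and $\alpha_2\alpha_3\le0$. Equation~(\ref{cond}) then gives
\begin{align}
\re\Delta\ge{}&\alpha_1^2\bar m_1^2+(|\alpha_2|\bar m_2-|\alpha_3|\bar m_3)^2\nonumber\\
&+|\alpha_2\alpha_3|\left[\sigma-(\bar m_2-\bar m_3)^2\right]>0 .\label{pos}
\end{align}
This uses only $\re s$, so it holds in the whole half-plane.

Now let $s$ be real. For $0\le w\le1$ we have $\im\Delta=\sum_i\alpha_i\im m_i^2<0$. Together with Eq.~(\ref{pos}), this shows that $\Delta$ avoids the closed second quadrant for all real $w$. Its argument tends to zero as $w\to\pm\infty$, so the net change of argument along the real line is zero. A root above the line contributes $\pi$ to this change, and a root below contributes $-\pi$. Hence there is one root $w_+$ above and one root $w_-$ below. Write
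\[
w_\pm=\frac{E_y\pm k_y}{\sqrt{s_y}},\quad E_y=\frac{a_y}{2\sqrt{s_y}},\quad k_y^2=E_y^2-m_2^2 .
\]
The location of the roots means that
\begin{equation}
\im k_y>|\im E_y| .\label{imk}
\end{equation}
The pair $(E_y,k_y)$ equals $(E',p)$ at $y=0$ and $(E,k)$ at $y=1$. Since $0<\tau<1$, Eq.~(\ref{imk}) proves Eq.~(\ref{ineq}).

With the principal logarithm,
\begin{equation}
\int_0^1\frac{dw}{w-w_\pm}=\ln\frac{1-w_\pm}{w_\pm}\pm i\pi .\label{basic}
\end{equation}
Let $f(w)=w\ln[(1-w)/w]$, which is holomorphic off the cuts $(-\infty,0]$ and $[1,\infty)$. Partial fractions give
\begin{equation}
\int_0^1\frac{w\,dw}{\Delta}=\frac{i\pi E_y}{s_yk_y}+\oint\frac{dw}{2\pi i}\,\frac{f(w)}{\Delta},\label{split}
\end{equation}
where the contour encloses both roots and avoids the cuts. For complex $s$ in the half-plane, $\re s_y>0$ keeps the roots finite, and Eq.~(\ref{pos}) keeps them off the cuts. The contour integral is therefore holomorphic in $s$ and in the masses, also when the roots coincide, and it is continuous in $y$. Its integral over $y$ is $H$.

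To integrate the first term, let $\zeta$ be the rapidity of $P_y$ in the $\phi$ frame. There the pion has energy $E'_\pi$ and momentum $q'=q\sqrt{s/\sigma}$, so
\[
\sqrt{s_y}\cosh\zeta=\sqrt\sigma+yE'_\pi,\qquad\sqrt{s_y}\sinh\zeta=yq' .
\]
It follows that $d\zeta=\sqrt s\,q\,dy/s_y$, and that the endpoint $\zeta_1$ obeys $\tanh(\zeta_1/2)=\tau$. Thus
\[
T[1]=\frac{i\pi}{\sqrt s\,q}\,L+H,\qquad L=\int_0^{\zeta_1}\frac{E_y}{k_y}\,d\zeta .
\]
A momentum $l$ with $d_1=d_2=d_3=0$ satisfies $2P_y\cdot l=a_y$. So $E_y$ is its energy in the rest frame of $P_y$. Let $X_y$ be its $z$ component in that frame, with endpoint values $X'$ and $X$. The boost gives $dE_y/d\zeta=X_y$ and $dX_y/d\zeta=E_y$, and therefore
\begin{gather*}
X_y^2-k_y^2=X'^2-p^2,\\
b_y\equiv X_y-X'=(E_y+E')\tanh(\zeta/2).
\end{gather*}
At $y=1$ these relations are Eq.~(\ref{bX}). From $dk_y/d\zeta=E_yX_y/k_y$ we get
\[
\frac{d}{d\zeta}\ln(X_y+k_y)=\frac{E_y}{k_y}.
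\]
For $X'^2\ne p^2$ this gives
\[
\exp\int_0^\zeta\frac{E_y}{k_y}\,d\zeta
=\frac{X_y+k_y}{X'+p}=\frac{X'-p}{X_y-k_y}=\frac{k_y+p+b_y}{k_y+p-b_y}.
\]
The last step subtracts the numerators and the denominators of two equal fractions. The case $X'^2=p^2$ follows by continuity. By Eq.~(\ref{imk}), both $k_y+p\pm b_y$ stay in the upper half-plane, and they coincide at $\zeta=0$. Their ratio never crosses the negative axis, so $L$ is the principal logarithm (\ref{L}).

As a check, take real masses, $k>0$ and imaginary $p$. Then $H$ is real and
\[
\im T[1]=\frac{\pi}{2\sqrt s\,q}\ln\frac{X+k}{X-k},
\]
which is the value given by two-body unitarity.

\subsection{Polynomial numerators}

The denominators do not depend on the azimuth, so we may replace $N$ by $\bar N$. The $O(\varepsilon)$ terms of this average in $4-2\varepsilon$ dimensions multiply ultraviolet poles and only change $H$. Now $\bar N$ is a polynomial in $l^0$, $l_z$ and $l_\perp^2$, and hence in $d_1,d_2,d_3$. This change of variables divides only by $\sqrt s$ and $q$, which are holomorphic and nonzero in the half-plane. Write
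\[
\bar N=n+d_3\,u_3(d_3)+d_1\,u_1(d_1)+\dots,
\]
where $u_1$ and $u_3$ are polynomials and each omitted monomial is divisible by $d_2$ or by $d_1d_3$. The omitted terms give tadpoles and two-point integrals at $m_\pi^2$, which belong to $H$.

The term $u_3$ gives a two-point integral at $s$. By the standard reduction \cite{pv}, it equals $\langle u_3\rangle_{12}B_0(s)$ up to tadpoles and rational terms with poles only at $s=0$. Here $B_0=\mathrm{const}-\int_0^1dw\ln\Delta$, taken at $y=1$. Integration by parts and Eq.~(\ref{basic}) give
\[
B_0=\mathrm{const}+f(w_+)+f(w_-)+\frac{2\pi ik}{\sqrt s}.
\]
The sum $f(w_+)+f(w_-)$ is the contour integral of $f\,\partial_w\Delta/(2\pi i\Delta)$, so it is holomorphic as before. In the same way the term $u_1$ contributes $2\pi ip\langle u_1\rangle_{23}/\sqrt\sigma$. Finally, $d_3=2q(X-x)$ on the cut 12, and $d_1=2q'(x'-X')$ on the cut 23. With $\sqrt\sigma\,q'=\sqrt s\,q$, this proves Eqs.~(\ref{main}) and (\ref{F}).

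\subsection{Helicity amplitudes}

Apart from the factor $4g_1g_2$, the first term of Eq.~(\ref{num}) has the averages
\begin{align*}
\bar N_L&=-x'\left\{J^0[E_\pi-\kappa(\sqrt s-l^0)]+J_z(q-\kappa x)\right\},\\
\bar N_T&=\tfrac12\kappa J_T\,l_\perp^2 .
\end{align*}
Hence $n_L=-\omega X'$ and $n_T=\frac12\kappa J_T(p^2-X'^2)$.

On the cut 12 we have $l^0=E$, $x'=\gamma x-qE/\sqrt\sigma$ and $l_\perp^2=k^2-x^2$. The longitudinal and transverse quotients in Eq.~(\ref{F}) are then $-\gamma\omega+\kappa J_zx'$ and $-\frac12\kappa J_T(x+X)$.

On the cut 23 the braces equal $\omega+c\,(x'-X')$ with $c$ independent of $x'$, and $l_\perp^2=p^2-x'^2$. The quotients are $-\omega-cx'$ and $-\frac12\kappa J_T(x'+X')$.

Averaging gives Eqs.~(\ref{FL}) and (\ref{FT}). The loop amplitude is $4g_1g_2T[N]/(16\pi^2)$, which fixes the factor in Eq.~(\ref{Aj}).

In the tree diagram $d_2=d_3=0$, so the form factor equals one and $t_jv_{j\lambda}=4g_1g_2N_\lambda/d_1$. Equation~(\ref{ddef}) becomes
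\[
\delta^j_\lambda=\frac{ig_1g_2}{4\pi\sqrt s\,q}\int_{-p}^{p}\frac{\bar N_\lambda\,dx'}{x'-X'} .
\]
The integral equals $-2n_\lambda Q_0(z)$ plus $2p$ times the average of the quotient on the cut 23. This gives Eqs.~(\ref{dL}) and (\ref{dT}).

\end{document}
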